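# Double ramification relations for arbitrary cycle classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae proved Pixton's double ramification (DR) relations for stable maps to a variety with a line bundle. Bae, Holmes, Pandharipande, Schmitt and Schwarz extended them to any line bundle $L$ on any family of prestable curves. We prove them with $c_1(L)$ replaced by an arbitrary Chow or cohomology class. The proof gives an explicit formula which shows that Bae's relations come from moduli spaces of curves, answering his question. We then describe all tautological relations on the Picard stack that are polynomial in the degrees, in terms of relations on stacks of prestable curves. Each of them holds for arbitrary classes.

## 1. Introduction

We work over $\mathbb C$ with rational coefficients and exclude $(g,n)=(1,0)$. A *family* is a family $\pi:C\to B$ of prestable genus $g$ curves with markings $p_1,\dots,p_n$, over an algebraic stack locally of finite type. We write $\mathrm{CH}^*$ for the operational Chow ring ([F, Ch. 17], [BHPSS, §2]).

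### 1.1 Pixton's class

A prestable graph $\Gamma$ has a gluing map $\mathfrak M_\Gamma=\prod_v\mathfrak M_{g(v),n(v)}\to\mathfrak M_{g,n}$. Let $j_\Gamma:B_\Gamma\to B$ be its base change, oriented by the refined Gysin map. Let $\pi_v:C_v\to B_\Gamma$ be the curve at the vertex $v$. For $\xi\in\mathrm{CH}^*(C)$ put
$$\xi_i=p_i^*\xi,\qquad \delta(v)=\pi_{v*}\xi,\qquad \eta(v)=\pi_{v*}(\xi^2).$$

Give the vertices integer *charges* $q_v$ with sum zero. A *weighting mod $r$* assigns $w(h)\in\{0,\dots,r-1\}$ to each half-edge that is not a leg. We require $w(h)+w(h')\equiv0$ on each edge and $q_v+\sum_{h\text{ at }v}w(h)\equiv0$ at each vertex. We use the following theorem of Pixton ([JPPZ, Appendix], [P]; see also [S, Theorem 4.1]).

**(P)** *For a polynomial $Q$ in the weights, $r^{-h^1(\Gamma)}\sum_wQ(w)$ is a polynomial in $r$ for large $r$. Its constant term $\langle Q\rangle_\Gamma$ is a polynomial in the charges.*

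For an edge $e=(h,h')$ put $u_e=-w(h)w(h')/2$ and $z_e=\psi_h+\psi_{h'}$. Set
$$\mathcal E(u,z)=\frac{1-e^{uz}}{z},\qquad W_\Gamma(q)=\Big\langle\prod_e\mathcal E(u_e,z_e)\Big\rangle_\Gamma .$$
For $A=(a_1,\dots,a_n)\in\mathrm{CH}^*(B)^n$ with $\sum a_i=\pi_*\xi$, define
$$P_{g,n}(\xi;A)=\sum_\Gamma\frac{1}{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\Big[\prod_ie^{a_i^2\psi_i/2+a_i\xi_i}\prod_ve^{-\eta(v)/2}\;W_\Gamma(q)\Big],\tag{1}$$
where $q_v=\sum_{i\text{ at }v}a_i-\delta(v)$. These charges are Chow classes, substituted into the polynomials given by (P).

Give each edge and each symbol $\psi_h,\xi_i,\eta(v)$ degree 1, and give $a_i,\delta(v)$ degree 0. Let $P^c_{g,n}$ be the part of degree $c$. Let $\overline P_{g,n}(A)$ be Pixton's original class on $\overline{\mathcal M}_{g,n}$, which is (1) with $\xi=0$, integer $a_i$ and stable graphs only.

### 1.2 Previous results

The vanishing of $P^c$ for $c>g$ is known for integer $a_i$ in the following cases.

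* Clader and Janda [CJ, Theorem 1.2] proved $\overline P^c_{g,n}(A)=0$. They also derived these relations from Pixton's 3-spin relations [CJ, Theorem 1.5].
* Bae [B, §3.2] proved the vanishing on the virtual class of $\overline{\mathcal M}_{g,n,\beta}(X)$ for $n\ge1$ and $\xi=c_1(f^*S\otimes\omega_{\log}^k)$, where $S$ is a line bundle on $X$.
* Bae, Holmes, Pandharipande, Schmitt and Schwarz [BHPSS, Theorem 8] proved it for $\xi=c_1(L)$, with $L$ any line bundle on any family.

The last is the most general form I know. The later developments [HMPPS, CH, BMP] also concern line bundles. For smooth fibres, related nilpotence statements in cohomology are due to Morita, Randal-Williams [RW] and Grigoriev [G].

Bae [B, §4] also defines an ideal $I_{g,n,\beta}$ of relations "obtained from moduli spaces of curves" in his strata algebra $\mathcal S_{g,n,\beta}(X)$. This system of ideals is generated by pull-backs of relations on stacks of curves, and is closed under forgetting and gluing. He asks whether his DR relations lie in it, and leaves this undecided already for $(g,n,c)=(1,1,2)$.

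### 1.3 New results

**Theorem A.** *For every family, every $\xi\in\mathrm{CH}^*(C)$ and all $a_i\in\mathrm{CH}^*(B)$ with $\sum a_i=\pi_*\xi$,*
$$P^c_{g,n}(\xi;A)=0\qquad\text{for all }c>g.$$
*The same holds for even classes in singular cohomology with coefficients in any supercommutative $\mathbb Q$-algebra.*

Suppose $\xi$ has codimension $d$ and the $a_i$ have codimension $d-1$. Then the part of $P^c$ of degree $m$ in $(\xi,A)$ is a relation in codimension $c+m(d-1)$. For stable maps one may take $\xi=f^*\gamma+k\,c_1(\omega_{\log})$ for any class $\gamma$ on $X$, algebraic or not. Odd classes are included by using odd coefficients.

The next theorem is an identity of formal sums of decorated graphs, in the sense of Section 2. This matters because for $c>g$ both sides are zero in the Chow ring. We write $\mathrm{st}$ for stabilization and $\pi^m_*$ for forgetting the last $m$ markings.

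**Theorem B.** *Let $n\ge1$ and $2g-2+n>0$. For every $c$,*
$$P^c_{g,n}(\xi;A)=\sum_{m\ge0}\frac{(-1)^m}{m!}\,\pi^m_*\Big(\xi_{n+1}\cdots\xi_{n+m}\cdot\mathrm{st}^*\,[t_1\cdots t_m]\,\overline P^c_{g,n+m}(a_1',a_2,\dots,a_n,t_1,\dots,t_m)\Big),\tag{2}$$
*where $a_1'=-\sum_{i\ge2}a_i-\sum_jt_j$. The sum is finite.*

*Moreover, all of Bae's DR relations, for all $X,S,\beta,g,A,k$ and $n\geq 1$, lie in $I_{g,n,\beta}$. They are obtained from the Clader–Janda relations, hence from the 3-spin relations, by pull-back, multiplication by $\psi$ and evaluation classes, and forgetting markings.*

For $c=g$, by [JPPZ] and [BHPSS, Theorem 7], formula (2) expresses the universal DR cycle through the classical DR cycles. The relation Bae left undecided is the term $m=4$ for $(g,n,c)=(1,1,2)$, so it comes from $\overline{\mathcal M}_{1,5}$.

These phenomena are not special to Pixton's class. Let $\mathsf S_{g,n}$ be the space of formal tautological expressions in classes $\xi^{(1)},\dots,\xi^{(s)}$. In Section 5 we write every $R\in\mathsf S_{g,n}$ uniquely as $\sum_\tau\Phi_\tau(\alpha_\tau)$. Here $\tau$ runs over certain labelled graphs. Each $\alpha_\tau$ is an $\mathrm{Aut}\,\tau$-invariant expression, free of the $\xi^{(l)}$, on a product $\mathfrak M_\tau$ of stacks of prestable curves. The map $\Phi_\tau$ multiplies by evaluation classes, forgets and glues.

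**Theorem C.** *Fix integers $d_1,\dots,d_s\ge1$. For $R=\sum_\tau\Phi_\tau(\alpha_\tau)$ the following are equivalent, where (a)–(d) range over all families.*

* *(a) $R(\xi)=0$ for all $\xi^{(l)}\in\mathrm{CH}^*(C)$.*
* *(b) $R(\xi)=0$ whenever $\xi^{(l)}=c_1(L_l)$ for line bundles $L_l$.*
* *(c) $R(\xi)=0$ whenever $\xi^{(l)}=c_l(V)$ for a vector bundle $V$ of rank $s$.*
* *(d) $R(\xi)=0$ whenever $\xi^{(l)}\in\mathrm{CH}^{d_l}(C)$.*
* *(e) Every $\alpha_\tau$ vanishes in $\mathrm{CH}^*(\mathfrak M_\tau)$.*

*Thus the image of $\mathsf S_{g,n}$ in the Chow ring of the stack of rank $s$ bundles of all degrees on prestable curves is isomorphic, as a vector space, to $\bigoplus_\tau R^*(\mathfrak M_\tau)^{\mathrm{Aut}\,\tau}$. For $s=1$ this stack is the Picard stack.*

Call a family *projective* if it has a relatively ample line bundle.

**Corollary D.** *Suppose $R$, evaluated on the hyperplane classes, annihilates the virtual class of $\overline{\mathcal M}_{g,n,\beta}((\mathbb P^N)^s)$ for all $N$ and $\beta$. Then every $\alpha_\tau$ vanishes on all families in $\mathfrak M_\tau$ whose glued curve is projective. Moreover, $R(f^*\gamma_1,\dots,f^*\gamma_s)=0$ on $\overline{\mathcal M}_{g,n,\beta}(X)$ for every smooth projective $X$ and all $\gamma_l\in\mathrm{CH}^*(X)$.*

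Theorem C and Corollary D concern expressions that are polynomial in the vertex degrees $\delta(v)$. We do not treat arbitrary functions of the multidegree. Nor do we claim that relations on a product $\mathfrak M_\tau$ come from its factors.

## 2. Formal expressions

For $b\in\mathbb N^s$ write $\xi^b=\prod_l(\xi^{(l)})^{b_l}$. The space $\mathsf S_{g,n}$ has as basis the isomorphism classes $[\Gamma,\gamma]$, where $\Gamma$ is a prestable graph and $\gamma$ is a monomial in the following symbols:

* $\psi_h$, for each half-edge $h$, including legs;
* $\xi_x^{(l)}$, for each leg or edge $x$;
* $\eta_{a,b}(v)$, for each vertex $v$, with $a\ge0$ and $b\in\mathbb N^s$.

By convention $\eta_{0,0}(v)=0$ and $\eta_{1,0}(v)=2g(v)-2+n(v)$ are numbers. We write $\xi_h$ for $\xi_x$ when $h$ belongs to $x$. The *weight* of a monomial is its total degree in the $\xi^{(l)}$, where $\eta_{a,b}$ has weight $\sum_l b_l$. Let $\mathsf S^0_{g,n}$ be the part of weight zero.

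On a family with classes $\xi^{(l)}$, the element $[\Gamma,\gamma]$ evaluates to $j_{\Gamma*}\gamma$. Here $\xi_x$ is the restriction to the marking or node $x$, and $\eta_{a,b}(v)=\pi_{v*}(K^a\xi^b)$ with $K=c_1(\omega_{\log})$. We denote the value of $R$ by $R(\xi)$.

The total space $C$ carries an $(n+1)$-pointed family $C'\to C$. It is obtained from $C\times_BC$ by marking the diagonal and inserting a three-pointed $\mathbb P^1$, called a *ghost*, wherever the new point meets a node or marking. We pull $\xi$ back to $C'$ from the curve factor.

Define $\pi_*:\mathsf S_{g,n+1}\to\mathsf S_{g,n}$ on $[\Gamma',\gamma']$ as follows. Let $v$ carry the leg $n+1$, and let $\Gamma$ be $\Gamma'$ without this leg. Put $\Delta_hF=(F-F|_{\psi_h=0})/\psi_h$. Add the following two contributions.

1. In $\gamma'$ replace $\eta_{a,b}(v)$ by $\eta_{a,b}(v)+\psi_{n+1}^{a-1}\xi_{n+1}^b$ for all $a\ge1$. Send each resulting monomial $\psi_{n+1}^a\xi_{n+1}^bF$, with $F$ not involving the leg $n+1$, to
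$$[\Gamma,\eta_{a,b}(v)F]+\mathbf 1_{a=0}\sum_{h\text{ at }v}[\Gamma,\xi_h^b\,\Delta_hF].$$
We call the first summand the *main term*.
2. If $v$ is trivalent of genus 0 and is not the only vertex, add a *ghost term*. Contract $v$ to a leg or edge $x$. In $\gamma'$, set the $\psi$ classes at $v$ to $0$, the $\xi$ classes at $v$ to $\xi_x$, and $\eta_{a,b}(v)$ to $\mathbf 1_{a=1}\,\xi_x^b$.

**Lemma 1.** *For $R\in\mathsf S_{g,n+1}$, the value of $\pi_*R$ on $C/B$ is the push-forward of the value of $R$ on $C'/C$.*

*Proof.* This is the usual forgetful formula (compare [BS, §§2.2, 3.2]) with $\xi$ carried along. The universal curve over $\mathfrak M_{g,n}$ is étale over $\mathfrak M_{g,n+1}$. Its fibre product with $\mathfrak M_{\Gamma'}$ has at most two open and closed parts. One is the curve at $v$ over $\mathfrak M_\Gamma$. The other is the locus where the curve at $v$ is the ghost, and it is the stack of the contracted graph. These identifications respect lci orientations, so they may be pulled back to $B$.

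On the ghost, $\xi$ is pulled back from the base and $K$ has degree 1 and square zero. This gives contribution 2.

Over $C_v$, mark the classes of the $(n+1)$-pointed family by primes. We have $K'=K+[p_{n+1}]$, $p_{n+1}^*K'=0$ and $p_{n+1}^*K=\psi_{n+1}$. Hence $K'^a=K^a+p_{n+1*}\psi_{n+1}^{a-1}$ for $a\geq1$, which gives the substitution for $\eta_{a,b}$. Next, $\psi_h'=\psi_h+[p_h]$ on $C_v$, and $\psi'_h$ vanishes on $p_h$. The sections $p_h$ are disjoint, so
$$F(\psi')=\pi_v^*F+\sum_hp_{h*}\Delta_hF.$$
Finally, on $C_v$ we have $\xi_{n+1}=\xi$ and $\psi_{n+1}=K$, and $K$ vanishes on every $p_h$. The projection formula gives contribution 1. ∎

Summing over all stable assignments of curve classes to the vertices maps $\mathsf S_{g,n}$ to Bae's algebra $\mathcal S_{g,n,\beta}(X)$. As in [B, §4], when $\xi=f^*c_1(S)$ we read $\delta(v)$ as the number $\int_{\beta(v)}c_1(S)$. This map commutes with forgetting: the ghost term accounts for the assignments in which the trivalent vertex has class zero.

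## 3. A divisibility lemma

We use two elementary facts about weightings.

* Contracting an edge that is not a loop, and adding the charges at its ends, gives a bijection on weightings and preserves $h^1$.
* If $e$ is a bridge with total charge $q$ on one side, then $u_e=|q|(|q|-r)/2$ for large $r$. So $u_e$ may be replaced by $q^2/2$ inside $\langle\ \rangle$.

**Lemma 2.** *Suppose a vertex $o$ of $\Gamma$ has charge $t$ and meets exactly two edges $e_1,e_2$, neither a loop. For any polynomial $Q$ in the $u_e$, the polynomial $\langle(u_{e_1}-u_{e_2})^2Q\rangle_\Gamma$ is divisible by $t^2$.*

*Proof.* If $e_1$ is a bridge, so is $e_2$. Then $u_{e_1}$ and $u_{e_2}$ become $q^2/2$ and $(q+t)^2/2$, and the claim is clear.

Otherwise, deleting $o,e_1,e_2$ leaves a connected graph $\Gamma''$ with $h^1(\Gamma'')=h^1(\Gamma)-1$. By (P) it suffices to compute for integer charges with $t>0$. Let $w$ be the weight of $e_1$ at $o$, and put $U(w)=w(w-r)/2$. Then $u_{e_1}=U(w)$ and $u_{e_2}=U((w+t)\bmod r)$. Write $\phi(y)$ for $(u_{e_1}-u_{e_2})^2Q$ with $u_{e_2}$ replaced by $y$.

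First sum $\phi(U(w+t))$ over all weightings. Since
$$U(w+t)-U(w)=t(2w+t-r)/2,$$
(P) shows that this contributes $t^2$ times a polynomial.

This sum needs correcting only at the weightings with $w=r-j$ and $1\le j\le t$. For fixed $j$, these are the weightings of $\Gamma''$ with charges depending linearly on $q$ and $j$. For them $u_{e_2}=U(t-j)$, whereas $U(w+t)=U(t-j)+r(t-j)$. The correction is
$$\phi\big(U(t-j)\big)-\phi\big(U(t-j)+r(t-j)\big)=r\Psi,$$
where $\Psi$ is a polynomial in $r,t,j$ and the $u_e$ of $\Gamma''$. The factor $r$ turns $r^{-h^1(\Gamma)}$ into $r^{-h^1(\Gamma'')}$. So the correction to the constant term is $\sum_{j=1}^t\langle\Psi|_{r=0}\rangle_{\Gamma''}$.

We have $\Psi|_{r=0}=-(t-j)\,\phi'\big((t-j)^2/2\big)$, with $u_{e_1}=j^2/2$. This is divisible by $(t-j)^2-j^2=t(t-2j)$. By (P) the correction is therefore $t\sum_{j=1}^tp(q,j)$ for a polynomial $p$. Each power sum $\sum_{j=1}^tj^i$ is a polynomial divisible by $t$, which finishes the proof. ∎

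## 4. Proofs of Theorems A and B

### 4.1 A variation formula

Let $n\ge1$. Regard $a_2,\dots,a_n$ as indeterminates, and on each graph put $a_1=\sum_v\delta(v)-\sum_{i\ge2}a_i$. Then (1) defines an element $P^c_n\in\mathsf S_{g,n}[a_2,\dots,a_n]$.

Introduce a second class $\zeta$. Let $\partial_\zeta$ be the derivative at $\epsilon=0$ of the substitution $\xi\mapsto\xi+\epsilon\zeta$. Let $\delta_\zeta$ multiply each decoration by $\sum_v\pi_{v*}\zeta$.

**Proposition 3.** *In $\mathsf S_{g,n}[a_2,\dots,a_n,t]$,*
$$\pi_*\big(\zeta_{n+1}\,P^c_{n+1}(a_2,\dots,a_n,t)\big)\equiv\delta_\zeta P^c_n-t\,\partial_\zeta P_n^c\pmod{t^2}.\tag{3}$$

For $\zeta=1$ this says that the push-forward of Pixton's class is divisible by $t^2$. For line bundles that case is known [BMP], and on compact type it goes back to [BDGR]. What we need is the insertion of an arbitrary $\zeta$.

*Proof.* We treat all $c$ at once, since the operations in (3) preserve $c$. Fix an $n$-legged graph $\Gamma$, and let $F$ be its bracket in (1). Two kinds of graphs push forward to $\Gamma$:

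* $\Gamma_v$, with the new leg at the vertex $v$;
* $\Gamma_x$, with a ghost inserted on the leg or edge $x$.

Their automorphism groups are the stabilizers of $v$ and $x$ in $\mathrm{Aut}\,\Gamma$. So we may sum over all $v$ and $x$ with the common factor $1/|\mathrm{Aut}\,\Gamma|$. All congruences below are modulo $t^2$.

Let $F_v$ be $F$ with $\delta(v)$ replaced by $\delta(v)-t$. This also replaces $a_1$ by $a_1-t$; we write $\tilde a_i$ for the new leg weights. The bracket of $\Gamma_v$ is
$$e^{t^2\psi_{n+1}/2+t\xi_{n+1}}F_v\equiv(1+t\xi_{n+1})F_v .$$
Put $\theta=\zeta(1+t\xi)$. The total decoration on $\Gamma$ after forgetting is congruent to
$$\sum_v(\pi_{v*}\theta)F_v+\sum_x\theta_x\Lambda_x,\tag{4}$$
where $\Lambda_x$ collects the $\Delta_h$-terms for $h$ in $x$ and the ghost term at $x$.

*Legs.* Let the leg $i$ be at $v$. In $\Gamma_i$ the ghost has charge $\tilde a_i+t$ and is attached by a bridge. Therefore
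$$\Lambda_i=F_v\,e^{-\tilde a_i^2\psi_i/2}\left(\frac{e^{\tilde a_i^2\psi_i/2}-1}{\psi_i}+\frac{1-e^{(\tilde a_i+t)^2\psi_i/2}}{\psi_i}\right)\equiv-t\,a_iF.$$

*Edges.* Let $e=(h,h')$, with $h$ at $v$ and $h'$ at $v'$; we allow $v=v'$. In $\Gamma_e$ a ghost of charge $t$ divides $e$ into $e_1\ni h$ and $e_2\ni h'$. Contracting $e_1$ identifies the weightings of $\Gamma_e$ with those in $F_v$. Contracting $e_2$ identifies them with those in $F_{v'}$.

Put $u=u_{e_1}$, $u'=u_{e_2}$, $x=\psi_h$ and $y=\psi_{h'}$. Up to the common leg and vertex factors, $\Lambda_e$ equals $\big\langle\mathcal H\prod_{f\ne e}\mathcal E(u_f,z_f)\big\rangle_{\Gamma_e}$, where
$$\mathcal H=\frac{\mathcal E(u',x+y)-\mathcal E(u',y)}{x}+\frac{\mathcal E(u,x+y)-\mathcal E(u,x)}{y}+\mathcal E(u,x)\,\mathcal E(u',y).$$
With $X=e^{ux}$ and $Y=e^{uy}$, at $u'=u$ we find
$$xy\,\mathcal H=(1-XY)-(1-Y)-(1-X)+(1-X)(1-Y)=0,$$
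$$x\,\partial_{u'}\mathcal H=(Y-XY)-(1-X)Y=0.$$
So every coefficient of $\mathcal H$ is divisible by $(u-u')^2$. Lemma 2 gives $\Lambda_e\equiv0$.

Since $F_v\equiv F-t\,\partial F/\partial\delta(v)$, expression (4) is congruent to
$$\delta_\zeta F-t\Big(\sum_v(\pi_{v*}\zeta)\frac{\partial F}{\partial\delta(v)}-\sum_v\pi_{v*}(\xi\zeta)\,F+\sum_ia_i\zeta_i\,F\Big).$$
By the chain rule, the term in parentheses is $\partial_\zeta F$. ∎

### 4.2 Weight zero

**Lemma 4.** *If $2g-2+n>0$ and $\sum a_i=0$, then $P_{g,n}(0;A)=\mathrm{st}^*\overline P_{g,n}(A)$ as formal expressions.*

*Proof.* Recall the pull-back rules ([B, §2.2], [BS, §3.2]). A decorated stable graph pulls back to the same graph with each $\psi_h$ replaced by $\psi_h-D_h$. Here $D_h$ is the divisor, on the factor containing $h$, of nodes that cut off a genus 0 subcurve whose only marking is $h$. Different $D_h$ meet transversally. The strata in the powers of $D_h$ are chains of edges at $h$.

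Write $z_\Sigma=\sum_{i\in\Sigma}z_i$. By excess intersection, $e^{u(\psi_h-D_h)}$ is the sum over $k\ge0$ of the chain with $k$ edges, decorated by
$$e^{u\psi_h}\prod_{i=1}^k\mathcal E(u,z_i)=\frac1{z_1\cdots z_k}\sum_{\Sigma\subset\{1,\dots,k\}}(-1)^{|\Sigma|}e^{u(\psi_h+z_\Sigma)}.$$
For a leg, $u=a_i^2/2$ gives exactly the factor prescribed by (1).

For an edge, multiply these formulas for its two halves. Comparing coefficients of $u$ gives the same formula for any power series in $\psi_h+\psi_{h'}$. Thus $\mathcal E(u_e,z_e)$ pulls back to a sum over chains of $N\ge1$ edges in which one edge, say the $i$-th, is the original one. Summing over $i$, the decoration of such a chain is
$$\sum_{i=1}^N\frac{z_i}{z_1\cdots z_N}\sum_{\Sigma\ni i}(-1)^{|\Sigma|-1}\mathcal E(u_e,z_\Sigma)=\frac{\sum_\Sigma(-1)^{|\Sigma|}(e^{u_ez_\Sigma}-1)}{z_1\cdots z_N}=\prod_{i=1}^N\mathcal E(u_e,z_i).$$
Subdividing an edge by vertices of charge zero does not change the weightings. We have therefore obtained exactly the terms of (1) whose graphs have no univalent genus 0 vertex. Every other graph has a bridge with $u_e=0$ and contributes zero. ∎

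### 4.3 Proof of formula (2)

Let $P_n^{c,m}$ be the weight $m$ part of $P_n^c$. Set $\zeta=\xi$ in (3). Then $\partial_\zeta$ multiplies by the weight, so the coefficient of $t$ gives
$$m\,P_n^{c,m}=-\pi_*\big(\xi_{n+1}\,[t]\,P_{n+1}^{c,m-1}(a_2,\dots,a_n,t)\big).$$
Iterate $m$ times and apply Lemma 4 to $P^{c,0}_{n+m}$. This identifies $P_n^{c,m}$ with the $m$-th term of (2). Only finitely many weights occur in $P^c_n$. ∎

### 4.4 Proof of Theorem A

Suppose $n\ge1$ and $2g-2+n>0$. For $c>g$, the polynomial $\overline P^c_{g,n+m}$ vanishes at all integer points by [CJ], so its coefficients vanish. Formula (2) and Lemma 1 show that each coefficient of $P^c_n$ evaluates to zero. Now substitute the classes $a_2,\dots,a_n$.

The remaining cases have $g\ne1$. Take $t=0$ and $\zeta=c_1(\omega_{C/B})$ in (3). This gives
$$(2g-2)\,P^c_{g,n}(\xi;A)=\pi_*\big(\zeta\cdot P^c_{g,n+1}(\xi;A,0)\big).$$
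The same computation proves this for $n=0$. Indeed, leg 1 served only to make the charges sum to zero, and for $n=0$, $t=0$ this is the hypothesis $\pi_*\xi=0$. So the vanishing descends from $n+1$ to $n$.

Lemmas 1 and 4 use only base change, the projection formula and excess intersection. The Clader–Janda relations hold in cohomology. Hence the proof also applies to the commutative ring of even cohomology classes with the stated coefficients. ∎

### 4.5 Bae's relations come from curves

Fix $c>g$. Let $J_n\subset I_{g,n,\beta}$ be the span of the expressions obtained from the Clader–Janda relations by the operations listed in Theorem B. By (2), all coefficients of $P^c_n$ map into $J_n$ when $2g-2+n>0$. If $g=0$ and $n\le2$, then $\beta\ne0$. Identity (3), with $t=0$ and $\zeta$ an ample class, then gives the same conclusion by descending induction on $n$. This settles $k=0$.

Bae's twisted expression $P_n(a_2,\dots,a_n;k)$ is obtained from $P_n$ by two changes:

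* replace $\delta(v)$ by $\delta(v)+k\,\eta_{1,0}(v)$;
* multiply each vertex factor by $\exp\big(-k\eta_{1,1}(v)-k^2\eta_{2,0}(v)/2\big)$.

We claim that
$$\pi_*\big(\psi_{n+1}P^c_{n+1}(a_2,\dots,a_n,k+t;k)\big)\equiv(2g-2+n)P^c_n-t\,\partial_kP^c_n\pmod{t^2}.\tag{5}$$

Define $F$ and $F_v$ as before, now for the twisted expression. The factor $\psi_{n+1}$ kills everything except the main terms. The new leg adds $(k+t)-k=t$ to the charge at $v$. After the substitution in rule 1, the bracket of $\Gamma_v$ is
$$\exp\Big(\tfrac{(k+t)^2-k^2}{2}\psi_{n+1}+t\xi_{n+1}\Big)F_v .$$
So the left side of (5) has decoration congruent to
$$\sum_v\Big(\eta_{1,0}(v)+t\big(k\eta_{2,0}(v)+\eta_{1,1}(v)\big)\Big)\Big(F-t\frac{\partial F}{\partial\delta(v)}\Big)\equiv(2g-2+n)F-t\,\partial_kF .$$
This proves (5).

The coefficient of $tk^j$ in (5) expresses the coefficient of $k^{j+1}$ in $P_n^c$ through the coefficients of $k^0,\dots,k^j$ in $P^c_{n+1}$. By induction on $j$, simultaneously for all $n$, every coefficient maps into $J_n$. This completes the proof of Theorem B. ∎

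## 5. Proof of Theorem C

### 5.1 A normal form

A *type* $\tau=(\Gamma,b)$ consists of the following data:

* a prestable genus $g$ graph $\Gamma$, with edge set $E$, legs $1,\dots,n$, and a finite set $J$ of further unlabelled legs, called *free*;
* a function $b$ from $Y=\{1,\dots,n\}\sqcup J\sqcup E$ to $\mathbb N^s$ that is nonzero at every element of $J\sqcup E$.

Automorphisms may permute free legs. Put $\mathfrak M_\tau=\mathfrak M_\Gamma$ and $\mathsf S_\tau=\bigotimes_v\mathsf S^0_{g(v),n(v)}$, counting the free legs as markings. Let $R^*(\mathfrak M_\tau)$ be the image of $\mathsf S_\tau$ in $\mathrm{CH}^*(\mathfrak M_\tau)$.

Define $\Phi_\tau:\mathsf S_\tau\to\mathsf S_{g,n}$ in three steps.

1. Multiply by $\prod_{j\in J}\xi_j^{b(j)}$.
2. Forget the free legs within each tensor factor, averaging over all orders.
3. Glue along $\Gamma$, and multiply by $\xi_x^{b(x)}$ for each $x\in\{1,\dots,n\}\sqcup E$.

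**Lemma 5.** *The map $\bigoplus_\tau\Phi_\tau:\bigoplus_\tau\mathsf S_\tau^{\mathrm{Aut}\,\tau}\to\mathsf S_{g,n}$ is an isomorphism.*

*Proof.* Start with a decorated graph. Replace each factor $\eta_{a,b}(v)$ with $b\ne0$ by a free leg at $v$ with label $b$ and decoration $\psi^a$. Cut every edge that carries a nontrivial monomial in $\xi$. Record the exponents of $\xi$ on these edges and on the legs $1,\dots,n$ as labels. The connected pieces are the vertices of a type $\tau$, and together they form a basis element $\alpha$ of $\mathsf S_\tau$. This is a bijection between decorated graphs and pairs consisting of a type $\tau$ and an $\mathrm{Aut}\,\tau$-orbit of basis elements.

Forgetting a free leg raises the number of $\eta$-factors by at most one. It does so only in the main term with no $\eta$-factor replaced. Hence $\Phi_\tau(\alpha)$ is the original decorated graph plus terms with fewer $\eta$-factors. Since $\Phi_\tau$ is $\mathrm{Aut}\,\tau$-invariant, the map is unitriangular on the basis of orbit averages. ∎

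Let $\bar\Gamma$ be $\Gamma$ without its free legs. Let $p:B_\tau\to B_{\bar\Gamma}$ be the iterated universal curve that adds the free legs in some order. It maps to $\mathfrak M_\tau$ and has evaluation maps $\mathrm{ev}_y:B_\tau\to C$ for $y\in Y$. By Lemma 1, the value of $\Phi_\tau(\alpha)$ is the average over all orders of
$$j_{\bar\Gamma*}\,p_*\Big(\alpha\cdot\prod_{y\in Y}\mathrm{ev}_y^*\xi^{b(y)}\Big).\tag{6}$$
Thus (e) implies (a). Clearly (a) implies (b), (c) and (d).

Now assume one of (b), (c), (d), and suppose that (e) fails. By (6) we may discard the types whose $\alpha_\tau$ vanishes in the Chow ring. Among the others choose $\tau=(\Gamma,b)$ with $|E|$ minimal and, subject to this, with $|J|$ maximal. We will show that $\alpha=\alpha_\tau$ vanishes, a contradiction.

### 5.2 Test families

Let $T\to\mathfrak M_\tau$ be a morphism, with cotangent lines $\mathbb L_h$. Suppose that for each edge $(h,h')$ we are given positive integers $m_h,m_{h'}$ and an isomorphism $\mathbb L_h^{m_h}\cong\mathbb L_{h'}^{m_{h'}}$ on $T$. Let $C\to T$ be the glued curve, with only the legs $1,\dots,n$ marked. Each $x\in Y$ gives a section $p_x$ of $C$, and these sections are disjoint.

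For a leg $x$, free or not, put $N_x=\mathcal O(p_x)$. For an edge $x=(h,h')$, consider $\mathcal O(m_hp_h+m_{h'}p_{h'})$ on the normalization at $x$. The given isomorphism descends it to a line bundle $N_x$ on $C$.

Each $N_x$ is trivial away from $p_x$. So the classes $\nu_x=c_1(N_x)$ satisfy $\nu_x\nu_y=0$ for $x\ne y$. Put $\rho_x=p_x^*\nu_x$. This is $-\psi_x$ for a leg and $-m_h\psi_h$ for an edge.

**Lemma 6.** *In $\mathrm{CH}^*(T)$,*
$$\alpha\cdot\prod_{(h,h')\in E}(\psi_h+\psi_{h'})\cdot\prod_{x\in Y}\rho_x^{k_x}=0\tag{7}$$
*for certain integers $k_x\ge0$.*

*Proof.* In case (b) take $d_l=1$, and in case (c) take $d_l=l$. Consider
$$\xi^{(l)}=\sum_{x\in Y}\lambda_{x,l}\,\nu_x^{d_l}.$$
The hypothesis gives $R(\xi)=0$ for a Zariski dense set of $\lambda$. In cases (b) and (d), all integer $\lambda$ occur. In case (c), the bundle $\bigoplus_{i=1}^s\bigotimes_xN_x^{r_{x,i}}$ makes $\lambda_{x,l}$ the $l$-th elementary symmetric function of the integers $r_{x,i}$. So the polynomial $R(\xi)$ in $\lambda$ vanishes identically. We compute its coefficient of $\prod_x\lambda_x^{b(x)}$.

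For $b'\in\mathbb N^s$ put $\|b'\|=\sum_ld_lb'_l$. If $b'\ne0$, then
$$\xi^{b'}=\sum_x\lambda_x^{b'}\nu_x^{\|b'\|}.$$
Insert this into (6) for a remaining type $\tau'=(\Gamma',b')$, with sets $E',J',Y'$. We get a sum over maps $\sigma:\{y\in Y':b'(y)\ne0\}\to Y$. The term of $\sigma$ carries the monomial $\prod_y\lambda_{\sigma(y)}^{b'(y)}$. It is an intersection with pseudo-divisors [F, Ch. 2], localized on
$$Z_\sigma=\{\mathrm{ev}_y=p_{\sigma(y)}\text{ for all }y\}\subset T_{\tau'}.$$

Suppose $Z_\sigma$ is nonempty and $\sigma$ contributes to our coefficient. Then:

* $\sigma$ fixes the legs $1,\dots,n$ on which it is defined, because the $p_x$ are disjoint.
* $\sigma$ maps $E'$ injectively to $E$, because distinct edges give distinct nodes. By minimality of $|E|$, this map is bijective.
* The image of $\sigma$ contains $J$, because $b$ is nonzero on $J$. Only free legs can map there, and $|J'|\le|J|$ by maximality. So $\sigma$ maps $J'$ bijectively to $J$.

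Extend $\sigma$ by the identity on the legs $1,\dots,n$. Comparing exponents gives $b'=b\circ\sigma$. A point of $Z_\sigma$ presents a fibre of $C$ as glued along $\Gamma'$ at exactly the nodes of $\Gamma$, with matching free legs. Such a presentation is an isomorphism $\tau'\cong\tau$. So only $\tau'=\tau$ contributes, and the loci $Z_\sigma$ together consist of one copy of $T$ for each element of $\mathrm{Aut}\,\tau$.

The map $T_{\bar\Gamma}\to T$ is finite and unramified, so each of its sections is open and closed. On such a section the Gysin map is multiplication by the excess class $\prod_E(-\psi_h-\psi_{h'})$. Near $Z_\sigma$ the free points are distinct, smooth and unmarked. So $T_\tau$ is there a fibre product of the curves $C_v$, and one factor $\nu_j$ for each $j\in J$ cuts out the copy of $T$ transversally. As $\alpha$ is invariant, the coefficient equals
$$|\mathrm{Aut}\,\tau|\cdot\alpha\cdot\prod_E(-\psi_h-\psi_{h'})\prod_{x\notin J}\rho_x^{\|b(x)\|}\prod_{x\in J}\rho_x^{\|b(x)\|-1}.\qquad∎$$

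### 5.3 Cancelling the $\psi$ classes

We now use the automorphisms of unstable components, in the spirit of the Atiyah–Bott lemma on Euler classes [AB]. By Chow's lemma and resolution of singularities, it suffices to show that $\alpha$ vanishes on each smooth quasi-projective $Z\to\mathfrak M_\tau$.

Let $H$ be the set of half-edges of $\Gamma$, including all legs. Given line bundles $M_h$ on the base, attach at each marking $p_h$ a $\mathbb P^1$-bundle with two disjoint sections. Glue along one section and move the marking to the other, whose cotangent line is taken to be $M_h$. This defines a morphism $Z\times(B\mathbb G_m)^H\to\mathfrak M_\tau$. By [EG], $\alpha$ pulls back to a polynomial
$$\tilde\alpha\in\mathrm{CH}^*(Z)[y_h:h\in H],\qquad y_h=c_1(M_h).$$

Deformation to the normal cone of the sections $p_h$ gives a family over $Z\times\mathbb A^1$. Its fibre at $1$ is the original family. Its fibre at $0$ is the modified family with $M_h=\mathbb L_h$. By homotopy invariance,
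$$\alpha|_Z=\tilde\alpha\big((\psi_h)_{h\in H}\big).\tag{8}$$

Now take $T=Z\times(B\mathbb G_m)^Y$, with universal line bundles $Q_x$ and classes $t_x=c_1(Q_x)$. For a leg put $M_x=Q_x$. For an edge $e=(h,h')$ put $M_h=Q_e^{m_{h'}}$ and $M_{h'}=Q_e^{m_h}$. This is a test family.

On it, the factor multiplying $\alpha$ in (7) is a nonzero rational multiple of a monomial in the $t_x$. It can be cancelled in the polynomial ring $\mathrm{CH}^*(Z)[t_x]$. So $\tilde\alpha$ vanishes under the substitution
$$y_h=m_{h'}t_e,\qquad y_{h'}=m_ht_e,\qquad y_x=t_x\ \text{ for legs }x.$$
Set $t_e=1$ and let the $m_h$ range over all positive integers. It follows that $\tilde\alpha=0$, and (8) gives $\alpha|_Z=0$. This contradiction proves (e). The last assertion of Theorem C follows from Lemma 5 and the equivalence of (c) and (e). ∎

## 6. Proof of Corollary D

First, the equivalence of (a), (b) and (e) also holds for projective families. Here (e) is read as vanishing on every $Z\to\mathfrak M_\tau$ whose glued curve is projective. Two points need checking.

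* Let $\mathcal O(1)$ be relatively ample on $C/B$. The glued curve over $B_\tau$ in (6) is then projective, polarized by $\omega_{\log}\otimes\mathcal O(3)$.
* Let $\mathcal O(1)$ be relatively ample on the glued curve over $Z$. The test family of §5.3 is then polarized by the pull-back of $\mathcal O(1)$ tensored with $\bigotimes_xN_x$.

The universal curve over $\overline{\mathcal M}_{g,n,\beta}(X)$ is projective. So it suffices to prove (b) for projective families. We use the approximation by projective spaces from [BHPSS].

Let $C\to Z$ be a projective family with line bundles $L_l$, where $Z$ is smooth, connected and quasi-projective. The value of $R$ on the bundles $L_l\otimes\mathcal O(k)$ is polynomial in $k$. So we may assume that each $L_l$ is relatively very ample with $R^1\pi_*L_l=0$.

In the total space of $\bigoplus_l(\pi_*L_l)^{\oplus(N+1)}$, let $U$ be the open set where each tuple of sections has no common zero on the fibre. Its complement has codimension at least $N$. Hence $\mathrm{CH}^i(Z)\to\mathrm{CH}^i(U)$ is an isomorphism for $i<N$.

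The sections define a map from $U$ to the open substack of $\overline{\mathcal M}_{g,n,\beta}((\mathbb P^N)^s)$ where the pulled-back hyperplane bundles have no $H^1$. By the Euler sequence this substack is unobstructed. It is therefore smooth, and its virtual class is its fundamental class. By hypothesis and Poincaré duality, $R$ vanishes there as an operational class. So $R$ vanishes on $U$, and for large $N$ it vanishes on $Z$. ∎
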